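\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\M{{\mathcal M}}
\def\W{{\mathcal W}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\acc{{\rm acc}}

\title[Entropy of $\Z^d$ MRFs in subpolynomial time]{Computing the entropy of $\Z^d$ Markov random fields in subpolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge2$. We show that the entropy of a stationary $\Z^d$ Markov random field with strong spatial mixing can be computed to within $\epsilon$ in time $\exp(O((\log(1/\epsilon))^{1-1/d}))$, which is less than every power of $1/\epsilon$. Nothing is assumed about the support. Under the exponential time hypothesis, the exponent $1-1/d$ cannot be lowered for algorithms that take the interaction as input. Time polynomial in $\log(1/\epsilon)$ is achievable for every fixed field if and only if $\#{\rm P}_1\subseteq{\rm FP}$, which would imply ${\rm EXP}={\rm NEXP}$.
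\end{abstract}

\maketitle

\section{Introduction}

How long does it take to compute $n$ bits of the entropy of a stationary $\Z^d$ Markov random field (MRF)? Marcus and Pavlov~\cite{MP} proved that time $e^{O(n^{(d-1)^2})}$ suffices for a nearest-neighbor Gibbs measure whose specification has strong spatial mixing (SSM). They later obtained $e^{O(n^{d-1})}$ for the pressure under further hypotheses on the support~\cite{MP2}, and Brice\~no~\cite{Bri} reduced those hypotheses to one that he called topological strong spatial mixing (TSSM).

Time $e^{O(n)}$, which is polynomial in the inverse error, was achieved for particular models by Gamarnik and Katz~\cite{GK} and by Pavlov~\cite{Pav}. It is also the cost of computing local probabilities under SSM in any dimension with the sampler of Anand and Jerrum~\cite{AJ}, as derandomized in~\cite{FGWWY}, and the cost of the methods based on truncated series~\cite{Bar,PR,HPR}. Helmuth, Perkins and Regts~\cite{HPR} raise the problem of making the dependence on the error as mild as possible. The corner transfer matrix method has been claimed to be subexponential for the hard square series (see~\cite{Chan}), but we know of no proved bound better than $e^{O(n)}$, even for the hard square entropy.

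We prove that time
$$
e^{O(n^{1-1/d})}
$$
suffices for every $d\ge2$ and every stationary MRF with SSM (Theorem~\ref{main}). The field need not be a Gibbs measure, and arbitrary hard constraints are allowed. In the setting of~\cite{MP} we also obtain the pressure and, as there, the algorithm does not need to know the mixing constants (Corollary~\ref{gibbs}). For positive interactions on $\Z^2$, weak spatial mixing is enough (Corollary~\ref{weak}). Theorem~\ref{hard} gives matching lower bounds under complexity-theoretic assumptions, and shows that any superpolynomial lower bound for a fixed field would separate complexity classes.

The proof has two parts. In Section~\ref{sec:red} we express the entropy exactly through the pressure of an arbitrarily small potential on a full shift. The principle that strong mixing becomes weak coupling on a large scale is due to Olivieri and Picco~\cite{OP}, and the sampler that we use is of the same kind as the one in~\cite{BK}. To deal with hard constraints we show that SSM always implies TSSM (Proposition~\ref{tssm}); Brice\~no~\cite{Bri} proved this for $d=2$ when the mixing rate is high enough. In Section~\ref{sec:comp} we compute that pressure by truncating a series, as in~\cite{Bar,PR}, and extracting its coefficients from finite boxes, as in~\cite{dNE}. The coefficients are found by cutting boxes along sparsely occupied hyperplanes. This idea comes from Zbarsky~\cite{Zb}, who counted self-avoiding walks of length $n$ in time $e^{O(\sqrt{n\log n})}$ for $d=2$ and $e^{O(n^{1-1/d}\log n)}$ for $d>2$. For our sums, cutting at all scales avoids the logarithms. The lower bounds of Section~\ref{sec:hard} store the results of computations in the digits of one real number, as was done for ground state energy densities in~\cite{AI,WC}. Here this has to be done at high temperature.

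\section{Background}

Throughout, $d\ge2$, $B_n=[-n,n]^d$ and $Q_N=[0,N)^d$ are subsets of $\Z^d$, and distances are in the sup norm. The {\bf boundary} $\partial V$ consists of the sites outside $V$ that differ from a site of $V$ by some $\pm e_i$. We fix a finite alphabet $\A$ and identify a configuration $w\in\A^V$ with its cylinder set.

A probability measure $\mu$ on $\A^{\Z^d}$ is an {\bf MRF} if $\mu(w\mid\delta)=\mu(w\mid\delta|_{\partial V})$ whenever $V$ and $T\supseteq\partial V$ are disjoint finite sets, $w\in\A^V$, $\delta\in\A^T$ and $\mu(\delta)>0$. The numbers $\mu(w\mid\delta|_{\partial V})$ are its {\bf local characteristics}. Our MRFs are stationary, that is, invariant under the shifts $\sigma_v$. We write $X$ for the support of $\mu$. The {\bf entropy} is
$$
h(\mu)=-\lim_{N\to\infty}N^{-d}\int\log\mu(x|_{Q_N})\,d\mu(x).
$$
The Markov property gives the {\bf replacement property}: if $x\in X$, $w\in\A^V$ and $\mu(w\mid x|_{\partial V})>0$, then writing $w$ over $x|_V$ produces a point of $X$.

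\begin{definition}
A stationary MRF has {\bf SSM} if there are $C,\alpha>0$ such that
$$
|\mu(a\mid\delta)-\mu(a\mid\delta')|\le Ce^{-\alpha j}
$$
whenever $V$ is finite, $v\in V$, $a\in\A^{\{v\}}$, and $\delta,\delta'\in\A^{\partial V}$ have positive measure and agree within $v+B_j$.
\end{definition}

The definition in~\cite{MP} also allows conditioning inside $V$. This amounts to shrinking $V$, so the two definitions are equivalent.

\begin{lemma}\label{cond}
Let $\mu$ have SSM. Let $S,S'$ be finite sets that omit $v$ and have the same intersection with $v+B_j$, and let $x,y\in X$ agree on this intersection. Then $|\mu(a\mid x|_S)-\mu(a\mid y|_{S'})|\le Ce^{-\alpha j}$ for all $a\in\A^{\{v\}}$.
\end{lemma}

\begin{proof}
Put $V=(v+B_j)\setminus S$. Both probabilities are averages of $\mu(a\mid\delta)$ over configurations $\delta\in\A^{\partial V}$ of positive measure that agree with $x$ within $v+B_j$.
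\end{proof}

An {\bf interaction} consists of functions $\gamma:\A\to(0,\infty)$ and $\beta_1,\dots,\beta_d:\A^2\to[0,\infty)$. For $w\in\A^V$, let $I(w)$ be the product of the $\gamma(w_v)$ and the $\beta_i(w_v,w_{v+e_i})$ over the sites and edges in $V$. A configuration is {\bf admissible} if none of these factors vanishes. The {\bf specification} is the family of probability measures $\Lambda^\delta(w)\propto I(w\delta)$ on $\A^V$, for those $\delta\in\A^{\partial V}$ for which this makes sense. A {\bf Gibbs measure} is an MRF with these local characteristics. The specification has SSM if the inequality above holds for all pairs $\Lambda^\delta,\Lambda^{\delta'}$ with $\delta,\delta'$ agreeing within $v+B_j$.

We use two standard facts; see~\cite[Section 4]{MP}. First, if the specification has SSM, then its Gibbs measure $\mu$ is unique and is the equilibrium state of
$$
f(x)=\log\gamma(x_0)+\sum_i\log\beta_i(x_0,x_{e_i}),
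$$
so the {\bf pressure} is $P(f)=h(\mu)+\int f\,d\mu$. Second, the specification has SSM if any two of its single-site distributions are at total variation distance less than the site percolation threshold $p_c(\Z^d)$~\cite{vdBM}. Recall that $p_c(\Z^d)\ge1/(2d-1)$.

Let $\Omega$ be a finite set, $|\Omega|\ge2$, with a probability vector $\pi$, and let $\E$ denote expectation for the product measure on $\Omega^{\Z^d}$. A {\bf potential} is a real function $\varphi$ on $\Omega^{\Z^d}$ that depends only on the coordinates in $B_1$. We write
$$
S_N\varphi=\sum_{v\in Q_N}\varphi\circ\sigma_v,\qquad
\Pi(\varphi)=\lim_{N\to\infty}N^{-d}\log\E\,e^{S_N\varphi}.
$$
The limit exists~\cite{Ruelle}, and $|\Pi(\varphi)-\Pi(\varphi')|\le\|\varphi-\varphi'\|$ in the sup norm.

Algorithms are deterministic and time is counted in bit operations. To {\bf compute $n$ bits} of a number is to find rational upper and lower bounds for it that differ by at most $2^{-n}$. As in~\cite{MP}, approximations to the real parameters of the model are supplied free of charge. We use only $O(n)$ bits of finitely many local characteristics. For a Gibbs measure these are explicit rational functions of the values of $\gamma$ and the $\beta_i$.

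\section{Reduction of stationary MRF's to small potentials}\label{sec:red}

In this section $\mu$ is a stationary MRF with SSM. We first show that $X$ has TSSM.

\begin{proposition}\label{tssm}
There is an $r\ge1$ with the following property. For all $x,y\in X$ and every finite $U$, some $z\in X$ agrees with $x$ on $U$, agrees with $y$ outside $U+B_r$, and agrees with both wherever they agree with each other.
\end{proposition}

\begin{proof}
Choose $\rho$ with $Ce^{-\alpha\rho}<1/|\A|$. We claim:
\begin{itemize}
\item[$(*)$] For any $x,y\in X$ and any site $v$, we can make $x$ and $y$ agree at $v$, keeping both in $X$, by changing them only at sites of $v+B_\rho$ where they differ.
\end{itemize}
Suppose that $x_v\ne y_v$, and let $V$ be the set of those sites. Some $a\in\A^{\{v\}}$ has $\mu(a\mid x|_{\partial V})\ge1/|\A|$. As $x|_{\partial V}$ and $y|_{\partial V}$ agree within $v+B_\rho$, SSM gives $\mu(a\mid y|_{\partial V})>0$. The replacement property now gives $(*)$.

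Apply $(*)$ in turn at each site at distance exactly $\rho+1$ from $U$. No step destroys an agreement, touches $U$, or touches a site outside $U+B_{2\rho+1}$. The resulting points $x',y'$ agree on $\partial(U+B_\rho)$. So the point $z$ equal to $x'$ on $U+B_\rho$ and to $y'$ elsewhere lies in $X$, and we may take $r=2\rho+1$.
\end{proof}

\begin{corollary}\label{pos}
There is a $c>0$ such that $\mu(x_v\mid x|_S)\ge c$ for all $x\in X$, all finite $S$ and all $v\notin S$.
\end{corollary}

\begin{proof}
Put $V=(v+B_r)\setminus S$. The probability is an average of $\mu(x_v\mid y|_{\partial V})$ over points $y\in X$ that agree with $x$ on $S$. Each of these numbers is positive, by Proposition~\ref{tssm} with $U=\{v\}$. By stationarity only finitely many such numbers occur.
\end{proof}

Next we build a local sampler that imitates $\mu$. Let $\ell\ge r$ and $K=(\ell+1)^d$. Number the cosets of $(\ell+1)\Z^d$ from $1$ to $K$, and call the number of the coset of $v$ the {\bf rank} of $v$. No other site of $v+B_\ell$ has the same rank as $v$. Let $P_v$ be the set of sites of $v+B_\ell$ of smaller rank. A set $E$ is {\bf closed} if $P_v\subseteq E$ for all $v\in E$. The smallest closed set containing $S$ lies in $S+B_{(K-1)\ell}$.

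\begin{definition}
A {\bf table of range $\ell$} assigns to each site $v$, and each $y\in\A^{P_v}$ of positive measure, a rational probability vector $p_v(\cdot\mid y)$ on $\A^{\{v\}}$ with the same support as $\mu(\cdot\mid y)$. The assignment must be invariant under $(\ell+1)\Z^d$. For $x\in X$ we write $p_v(x)=p_v(x_v\mid x|_{P_v})$.
\end{definition}

A table is a finite object. Fix one, and let $M\ge2$ be a common denominator of its entries. For each $v$ and $y$, periodically in $v$, assign symbols to the elements of $[M]=\{1,\dots,M\}$ so that $a$ is used $Mp_v(a\mid y)$ times. Given $\omega\in[M]^{\Z^d}$, define $x=\Phi\omega$ by induction on rank: $x_v$ is the symbol assigned to $\omega_v$ for $y=x|_{P_v}$. Then $x_v$ depends only on $\omega$ within $v+B_{(K-1)\ell}$. Let $\nu$ be the law of $\Phi\omega$ when the $\omega_v$ are independent and uniform.

\begin{lemma}\label{sampler}
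The map $\Phi$ is well defined and takes values in $X$. For $x\in X$ and finite closed $E$ we have $\nu(x|_E)=\prod_{v\in E}p_v(x)$.
\end{lemma}

\begin{proof}
We show by induction on $|E|$ that, for finite closed $E$, the configuration $(\Phi\omega)|_E$ is defined and extends to a point of $X$. Let $v\in E$ have maximal rank. Then $E'=E\setminus\{v\}$ is closed, so $(\Phi\omega)|_{E'}$ extends to some $y\in X$. Thus $a=(\Phi\omega)_v$ is defined, and by the condition on supports some $x\in X$ has $x|_{P_v}=y|_{P_v}$ and $x_v=a$. Since $E'\cap(v+B_r)\subseteq P_v$, Proposition~\ref{tssm} with $U=\{v\}$ gives a point of $X$ extending $(\Phi\omega)|_E$. It follows that $\Phi\omega\in X$. The formula for $\nu$ follows by revealing the sites of $E$ in order of rank.
\end{proof}

For $x\in X$, let $(\Psi x)_v$ be the least element of $[M]$ to which $x_v$ is assigned for $y=x|_{P_v}$. Then $\Phi\Psi x=x$, and $(\Psi x)_v$ depends only on $x$ within $v+B_\ell$.

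We now measure the discrepancy between $\mu$ and $\nu$. If $x,y\in X$ agree outside a finite set $D$, put
\begin{equation}\label{F}
F(x,y)=\log\frac{\mu(x|_T)}{\mu(y|_T)}-\sum_{v\in T}\log\frac{p_v(x)}{p_v(y)},
\end{equation}
where $T\supseteq D+B_\ell$ is finite. The first ratio equals $\mu(x|_D\mid x|_{\partial D})/\mu(y|_D\mid x|_{\partial D})$. So $F$ does not depend on $T$, it depends only on $x$ and $y$ within $D+B_{2\ell}$, and $F(x,y)+F(y,z)=F(x,z)$.

Let $\omega^{\ge u}$ be $\omega$ with every coordinate lexicographically before $u$ reset to $1$, and let $\omega^{>u}$ have the coordinate $u$ reset as well. The function
$$
\varphi_u(\omega)=F(\Phi\omega^{\ge u},\Phi\omega^{>u})
$$
depends only on $\omega$ within $u+B_{2K\ell}$. Let $R=3K\ell$, a multiple of $\ell+1$, and put
$$
\varphi(\omega)=\sum_{u\in Q_R}\varphi_u(\omega),\qquad
\psi(x)=\sum_{u\in Q_R}\big(\log p_u(x)+\varphi_u(\Psi x)\big).
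$$
Grouping sites into the blocks $Rv+Q_R$ identifies $[M]^{\Z^d}$ with $\Omega^{\Z^d}$, where $\Omega=[M]^{Q_R}$ has the uniform distribution. Then $\varphi$ is a potential. So is $\xi\circ\Phi$, for every function $\xi$ on $X$ that depends only on the coordinates in $Q_R+B_{(2K+1)\ell}$. One such function is $\psi$.

\begin{theorem}\label{reduction}
For every table, every such $\xi$ and every real $s$,
\begin{align}
R^dh(\mu)&=\Pi(\varphi)-\int\psi\,d\mu,\label{ent}\\
s\int\xi\,d\mu&\le\Pi(\varphi+s\,\xi\circ\Phi)-\Pi(\varphi).\label{tangent}
\end{align}
Moreover, tables of range $\ell$ can be chosen so that $\|\varphi\|\to0$ as $\ell\to\infty$.
\end{theorem}

\begin{proof}
Fix a table, and let $B=Q_{RN}$ and $T=B+B_R$. Given $\omega$, let $\omega^\circ$ equal $\omega$ on $B$ and $1$ elsewhere. Write $x=\Phi\omega$ and $x^\circ=\Phi\omega^\circ$, and let $x^*$ be the image of the constant configuration $1$. Telescoping in lexicographic order gives
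\begin{equation}\label{tele}
\sum_{u\in B}\varphi_u(\omega^\circ)=F(x^\circ,x^*)=\log\mu(x^\circ|_T)-\sum_{v\in T}\log p_v(x^\circ)-c_N,
\end{equation}
where $c_N$ does not depend on $\omega$. The points $x$ and $x^\circ$ agree on $B$, except within distance $R$ of its complement. Hence the following hold up to errors $O(N^{d-1})$, uniformly in $\omega$.
\begin{itemize}
\item The left side of (\ref{tele}) is $S_N\varphi(\omega)$.
\item The term $\log\mu(x^\circ|_T)$ is $\log\mu(x|_B)$. Indeed, by Corollary~\ref{pos}, deleting one site changes such a logarithm by at most $\log(1/c)$.
\item The sum over $T$ is $\sum_{v\in B}\log p_v(x)$, and this is $\log\nu(x|_B)$. Here we use Lemma~\ref{sampler} and the fact that $B$ lies between two closed sets that differ in $O(N^{d-1})$ sites.
\end{itemize}
So $\log(\mu(x|_B)/\nu(x|_B))=S_N\varphi(\omega)+c_N+O(N^{d-1})$. The measures $\mu$ and $\nu$ have the same support, so the ratio on the left has expectation $1$ over $\omega$. This determines $c_N$ up to $O(N^{d-1})$, and we get
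\begin{equation}\label{density}
\log\frac{\mu(x|_B)}{\nu(x|_B)}=S_N\varphi(\omega)-N^d\Pi(\varphi)+o(N^d)
\end{equation}
uniformly in $\omega$.

Taking $\omega=\Psi x$ in (\ref{density}) shows that, uniformly in $x\in X$,
$$
\log\mu(x|_B)=\sum_{v\in Q_N}\psi(\sigma_{Rv}x)-N^d\Pi(\varphi)+o(N^d).
$$
Integration gives (\ref{ent}). Next, $\sum_{v\in Q_N}\xi(\sigma_{Rv}x)$ is determined by $x|_B$ up to $O(N^{d-1})$. So Jensen's inequality and (\ref{density}) give
\begin{align*}
sN^d\int\xi\,d\mu&\le\log\int\exp\Big(s\sum_{v\in Q_N}\xi\circ\sigma_{Rv}\Big)d\mu\\
&=\log\E\,e^{S_N(\varphi+s\xi\circ\Phi)}-N^d\Pi(\varphi)+o(N^d),
\end{align*}
which is (\ref{tangent}).

For the last assertion, choose the table so that $|\log p_v(x)-\log\mu(x_v\mid x|_{P_v})|\le e^{-\alpha\ell}$ for all $v$ and all $x\in X$. Implied constants are now independent of $\ell$. Let $x,y\in X$ agree outside $D$. Order $T=D+B_{2\ell}$ by rank, breaking ties arbitrarily, and let $T_v$ be the set of sites before $v$. By the chain rule,
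$$
F(x,y)=\sum_{v\in T}\left(\log\frac{\mu(x_v\mid x|_{T_v})}{p_v(x)}-\log\frac{\mu(y_v\mid y|_{T_v})}{p_v(y)}\right).
$$
If $v\in D+B_\ell$, then $T_v\cap(v+B_\ell)=P_v$, and both logarithms are $O(e^{-\alpha\ell})$ by Lemma~\ref{cond} and Corollary~\ref{pos}. Otherwise $x$ and $y$ agree on $v+B_\ell$. Then $p_v(x)=p_v(y)$, and the same two results show that the difference of the logarithms is $O(e^{-\alpha\ell})$. Hence $|F(x,y)|=O(|T|e^{-\alpha\ell})$. In the definition of $\varphi_u$ we may take $D=u+B_{(K-1)\ell}$. Therefore $\|\varphi\|=O(R^{2d}e^{-\alpha\ell})$, and this tends to $0$ because $R$ is polynomial in $\ell$.
\end{proof}

\section{Computation of entropy and pressure}\label{sec:comp}

Here is our main theorem.

\begin{theorem}\label{main}
Let $d\ge2$ and let $\mu$ be a stationary $\Z^d$ MRF with SSM. There is an algorithm that computes $n$ bits of $h(\mu)$ in time $e^{O(n^{1-1/d})}$. The same holds for $\int\xi\,d\mu$, for any fixed function $\xi$ of finitely many coordinates.
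\end{theorem}

\begin{remark}
{\rm The algorithm contains one table, which depends on $\mu$ but not on $n$. Corollary~\ref{gibbs} shows how to find it in the setting of~\cite{MP}. The implied constant depends on $\mu$ and is very large, and we make no claim of practicality.}
\end{remark}

The proof needs three preliminary results. Put
$$
\eta=\big(48\cdot25^d\cdot2^{5^d}\big)^{-1}.
$$
Call a set of sites {\bf connected} if it is connected when sites at distance at most $2$ are joined. The first result is a standard estimate from the theory of cluster expansions (compare~\cite{KP}).

\begin{lemma}\label{zerofree}
For each $v$, let $G_v$ be a complex function of $\omega|_{v+B_1}$ with $|G_v|\le16\eta$. For finite $V$, the number $\Xi_V=\E\prod_{v\in V}(1+G_v)$ is nonzero. It has a logarithm of modulus at most $|V|$, which is analytic in the values of the $G_v$ and is real when they are real.
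\end{lemma}

\begin{proof}
It suffices to prove by induction on $|V|$ that $|\Xi_V/\Xi_{V\setminus\{v\}}-1|\le1/2$ for $v\in V$, since we can then add the principal logarithms of such ratios. Expand the product, and group the subsets of $V$ according to the component $S$ of $v$. By independence,
$$
\Xi_V=\Xi_{V\setminus\{v\}}+\sum_{\substack{v\in S\subseteq V\\ S\text{ connected}}}\E\Big[\prod_{u\in S}G_u\Big]\,\Xi_{V\setminus(S+B_2)}.
$$
The inductive hypothesis gives $|\Xi_{V\setminus(S+B_2)}|\le2^{5^d|S|}|\Xi_{V\setminus\{v\}}|$. Walking around a spanning tree shows that at most $25^{dk}$ connected sets of size $k$ contain $v$. So the sum has modulus at most $|\Xi_{V\setminus\{v\}}|\sum_{k\ge1}3^{-k}=\frac12|\Xi_{V\setminus\{v\}}|$.
\end{proof}

The next result is the source of the exponent $1-1/d$. Let $\C$ be a set of $q\ge2$ edge labels, one of which is called {\bf blank}. Let $W$ be a function from $\C^{2d}$ to a commutative ring. Given a box $Q$ and fixed labels on the edges leaving it, let
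$$
Z(Q)=\sum\ \prod_{v\in Q}W(\text{the labels of the $2d$ edges at }v),
$$
where the sum is over all labelings of the edges inside $Q$.

\begin{proposition}\label{sparse}
Suppose that the ring has an element $y$ with $y^{m+1}=0$ that divides $W(t)$ whenever $t$ is not entirely blank. If the sides of $Q$ are at most $m$, then $Z(Q)$ can be computed with $q^{O(m^{1-1/d})}$ ring operations. The implied constant depends only on $d$.
\end{proposition}

\begin{proof}
We use recursion, the case of one site being trivial. Let $L\ge2$ be the longest side of $Q$, and number the layers perpendicular to that side from $1$ to $L$. {\bf Cut $j$} is the set of edges between layers $j$ and $j+1$. Let $J$ be the set of integers in $[L/4,3L/4]$, so that $|J|\ge L/4$. Call a labeling of a cut {\bf light} if at most $4m/L$ of its edges are not blank.

Suppose that a labeling of $Q$ has no light cut in $J$. Then more than $m$ parallel edges are not blank. Their lower endpoints are distinct, so the labeling has weight $0$. We may therefore classify labelings by their first light cut in $J$.

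Let $Z_{ij}(a,b)$ be the value of $Z$ for layers $i+1,\dots,j$, with labels $a$ on cut $i$ and $b$ on cut $j$. We omit $a$ if $i=0$ and $b$ if $j=L$. For $j\in J$ and light $b$, let $Y_j(b)$ be the part of $Z_{0j}(b)$ that comes from labelings with no light cut $i\in J$, $i<j$. Then
$$
Y_j(b)=Z_{0j}(b)-\sum_{\substack{i\in J,\ i<j\\ a\text{ light}}}Y_i(a)Z_{ij}(a,b),\qquad
Z(Q)=\sum_{\substack{j\in J\\ b\text{ light}}}Y_j(b)Z_{jL}(b).
$$
If a cut has $H$ light labelings, these formulas use $O(L^2H^2)$ operations and recursive calls. In each call the side $L$ has been replaced by one of length at most $3L/4$.

To bound $H$, write $L=tm^{1/d}$. A cut has at most $L^{d-1}$ edges. So if $t\le1$, then $\log H\le t\,m^{1-1/d}\log q$. If $t\ge1$, put $\theta=1/(qt^d)$. Then $H\theta^{4m/L}\le(1+q\theta)^{L^{d-1}}$, and hence
$$
\log H\le m^{1-1/d}\,\frac{4\log q+4d\log t+1}{t}.
$$
In both cases $\log H=O(\min(t,t^{-1/2})\,m^{1-1/d}\log q)$.

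Along any branch of the recursion $t$ never increases, and it shrinks by a factor of $3/4$ or better in every $d$ steps. So the branch has length $O(\log m)$, and the sum of $\min(t,t^{-1/2})$ along it is $O(1)$. The product of the branching numbers along any branch is therefore at most $\exp(O(\log^2m+m^{1-1/d}\log q))$. A finite tree has no more leaves than the largest such product. Since $d\ge2$, the result follows.
\end{proof}

\begin{proposition}\label{small}
Let $\varphi,\xi$ be potentials with $\|\varphi\|\le\eta$ and $\|\xi\|\le1$, and let $\pi$ be rational. Then $s\mapsto\Pi(\varphi+s\xi)$ is differentiable at $0$. One can compute $n$ bits of its value and of its derivative at $0$ in time $|\Omega|^{O(n^{1-1/d})}$ times a polynomial in the bit length of $\pi$. The constants depend only on $d$.
\end{proposition}

\begin{proof}
We first approximate $\Pi(\varphi)$ to within $O(2^{-n})$, assuming only that $\|\varphi\|\le2\eta$. Choose a potential $g$ with dyadic values of $O(n)$ bits such that $\|g\|\le8\eta$ and $\|\log(1+g)-\varphi\|\le2^{-n}$. Write
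$$
\Xi_N(z)=\E\prod_{v\in Q_N}(1+z\,g\circ\sigma_v),\qquad
\log\Xi_N(z)=\sum_{k\ge1}c_k(N)z^k.
$$
Lemma~\ref{zerofree} applies for $|z|\le2$, so $|c_k(N)|\le N^d2^{-k}$ by Cauchy's estimate.

Give each site its own variable $z_v$ for a moment. The coefficient of a monomial in the logarithm is unchanged when the variables that do not occur in it are set to $0$. So it is independent of $N$ and is translation invariant. It vanishes if the sites of the monomial are not connected, because the expectation then factors. A connected set of at most $k$ sites has extent $s_i<2k$ in direction $i$, and for $N\ge2k$ it has $\prod_i(N-s_i)$ translates in $Q_N$. Hence for $N\ge2k$ the number $c_k(N)$ is a polynomial in $N$ of degree at most $d$. Let $c_k$ be its coefficient of $N^d$. Then
$$
|c_k|\le2^{-k},\qquad\Pi(\log(1+g))=\sum_{k\ge1}c_k.
$$
It suffices to find $c_1,\dots,c_n$. By taking formal logarithms and interpolating, we get them from $\Xi_N(z)$ modulo $z^{n+1}$ for $N=2n,\dots,2n+d$.

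We now put $\Xi_N$ in the form required by Proposition~\ref{sparse}. Let $m=3^dn$, and work in $\mathbb Q[y,z]/(y^{m+1},z^{n+1})$. Consider arrays $\tau$ with entries in $\{\varnothing\}\cup\Omega^{B_1}$ whose support $S=\{v:\tau_v\ne\varnothing\}$ lies in $Q_N$. An entry $\tau_v\ne\varnothing$ prescribes the values of $\omega$ on $v+B_1$. Give a site $u$ of $Q=Q_N+B_1$ the weight $1$ if no value is prescribed for $\omega_u$, the weight $y\,\pi(a)$ if $a$ is the only value prescribed, and the weight $0$ if two prescriptions conflict. Multiply this weight by $z\,g(\tau_u)$ if $u\in S$. The sum, over all $\tau$ with support $S$, of the product of the site weights is
$$
y^{|S+B_1|}z^{|S|}\,\E\prod_{v\in S}g\circ\sigma_v .
$$
Since $|S+B_1|\le m$ when $|S|\le n$, the sum over all $\tau$ determines $\Xi_N$ modulo $z^{n+1}$.

Label each edge $\{u,u'\}$ by the restriction of $\tau$ to $(u+B_1)\cap(u'+B_1)$, the label being blank when all entries are $\varnothing$. The labels at $u$ determine the window $\tau|_{u+B_1}$, and so they determine the weight of $u$. Let $W$ be this weight, and let $W=0$ on tuples of labels that do not come from a window. Windows that agree across every edge of $Q$ come from a single array. That array is supported in $Q_N$ exactly when the edges leaving $Q$ are blank. So the sum over $\tau$ is $Z(Q)$ with blank boundary. Here $q=|\Omega|^{O(1)}$ and $N+2\le m$, and Proposition~\ref{sparse} applies. Every quantity in its recursion is a sum of weights of labelings of a sub-box. Hence all bit lengths are polynomial in $n$, $\log q$ and the bit length of $\pi$. This gives the stated time.

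Finally, let $\|\varphi\|\le\eta$. By Lemma~\ref{zerofree}, the functions $N^{-d}\log\E\,e^{S_N(\varphi+s\xi)}$ are analytic and bounded by $1$ on the complex disc $|s|<\eta$. They converge for real $s$. By Vitali's theorem, $\Pi(\varphi+s\xi)$ extends to an analytic function bounded by $1$ on this disc. Its difference quotient between $0$ and $s\in(0,\eta/2]$ is therefore within $2s/\eta^2$ of its derivative at $0$. Take $s=\eta^22^{-n-3}$, and compute $\Pi(\varphi)$ and $\Pi(\varphi+s\xi)$ to $2n+O(1)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{reduction} there is a table with $\|\varphi\|<\eta$ whose range is so large that $\xi$ depends only on the coordinates in $B_\ell$. The values of $\varphi$ and $\psi\circ\Phi$ are fixed sums and differences of logarithms of rationals and of local characteristics. Apply Proposition~\ref{small} after scaling $\xi\circ\Phi$ by a constant. It shows that $s\mapsto\Pi(\varphi+s\,\xi\circ\Phi)$ is differentiable at $0$, and by (\ref{tangent}) the derivative is $\int\xi\,d\mu$. So we can compute $\Pi(\varphi)$, $\int\xi\,d\mu$ and, in the same way, $\int\psi\,d\mu$ in the stated time. Now (\ref{ent}) gives $h(\mu)$.
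\end{proof}

We turn to Gibbs measures and pressure.

\begin{corollary}\label{gibbs}
There is a single algorithm with the following property. Let $\mu$ be a stationary Gibbs measure whose specification has SSM. Given only $n$ and the interaction, including which values of the $\beta_i$ are zero, the algorithm computes $n$ bits of $h(\mu)$ and of $P(f)$. It takes time $e^{O(n^{1-1/d})}$, where the constant depends on the interaction.
\end{corollary}

\begin{proof}
Since $P(f)=h(\mu)+\int f\,d\mu$, we only have to find a table with $\|\varphi\|<\eta$. Search for a $\rho$ such that any two admissible configurations on $B_{\rho+1}$ can be made to agree at the origin, while staying admissible, by changing them only at sites of $B_\rho$ where they differ. For each $\rho$ this is a finite check. It succeeds for large $\rho$, by the proof of $(*)$ applied to the specification.

An admissible point that differs from a point of $X$ at finitely many sites lies in $X$. So the proof of Proposition~\ref{tssm} works with this $\rho$ and $r=2\rho+1$. It works equally well when $y\in X$ and $x$ is merely an admissible configuration on $U+B_{r+1}$. Hence a configuration on $U$ has positive measure if and only if it extends admissibly to $U+B_{r+1}$.

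We can therefore list all tables. For each of them we can approximate $\varphi$, since the first ratio in (\ref{F}) is $I(x|_T)/I(y|_T)$. Compute $\|\varphi\|$ to within $\eta/4$ for each table in turn, and stop when the result is below $\eta/2$. By Theorem~\ref{reduction} the search ends, and its duration does not depend on $n$.
\end{proof}

For example, the hard square specification on $\Z^2$ has SSM~\cite{Weitz}. So $n$ digits of the hard square entropy can be computed in time $e^{O(\sqrt n)}$.

A specification has {\bf weak spatial mixing} if there are $C,\alpha>0$ such that, for all finite $U\subseteq V$ and all $\delta,\delta'\in\A^{\partial V}$, the marginals of $\Lambda^\delta$ and $\Lambda^{\delta'}$ on $U$ are within $C\sum_{u\in U,\,v\in\partial V}e^{-\alpha|u-v|}$ in total variation.

\begin{corollary}\label{weak}
Let $\mu$ be the Gibbs measure of a strictly positive interaction on $\Z^2$ with weak spatial mixing. Then $n$ bits of $h(\mu)$ and of $P(f)$ can be computed in time $e^{O(\sqrt n)}$.
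\end{corollary}

\begin{proof}
Martinelli, Olivieri and Schonmann~\cite{MOS} proved that under these hypotheses there are $k,C',\alpha'>0$ with the following property. If $V$ is a finite union of blocks $kv+Q_k$, then changing the boundary condition at one site $u$ changes the marginal on $U\subseteq V$ by at most $C'|U|e^{-\alpha'{\rm dist}(u,U)}$. Summing over $u$ shows that $\mu$, regarded as an MRF with alphabet $\A^{Q_k}$, has SSM. This MRF has entropy $k^2h(\mu)$, and Theorem~\ref{main} applies to it.
\end{proof}

\section{Lower bounds for stationary Gibbs measures}\label{sec:hard}

Put $\lambda=\eta/(2d)$. Suppose that all values of the $\beta_i$ lie in $[1-\lambda,1+\lambda]$. Then every single-site distribution is at least $1-4d\lambda$ times the normalized $\gamma$. Since $4d\lambda<1/(2d-1)$, the specification has SSM. Let $\W$ be the class of such interactions, on arbitrary finite alphabets, whose values all lie in a certain finite set of positive rationals. That set depends only on $d$, and consists of the values that can occur in the proof of Proposition~\ref{encode}.

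A {\bf machine} is a nondeterministic multitape Turing machine, which idles deterministically once it has halted. Let $\acc_\M(T)$ be the number of computations of $\M$ that start from blank tapes and accept within $T$ steps. Exhaustive search finds this number in time $e^{O(T)}$. The class $\#{\rm P}_1$~\cite{Val} consists of the functions that count the accepting computations of a polynomial-time machine on unary inputs. If $\#{\rm P}_1\subseteq{\rm FP}$, then all unary languages in NP are in P, and so ${\rm EXP}={\rm NEXP}$~\cite{Book}. The exponential time hypothesis (ETH) implies that 3-SAT with $m$ clauses cannot be solved in time $e^{o(m)}$~\cite{IPZ}.

\begin{theorem}\label{hard}
Let $d\ge2$, and consider the problem of computing $n$ bits of the entropy of the Gibbs measure of an interaction in $\W$.
\begin{enumerate}
\item[(a)] With the interaction as part of the input, the problem can be solved in time $|\A|^{O(n^{1-1/d})}$. Under ETH it cannot be solved in time $|\A|^{O(n^\theta)}$ for any $\theta<1-1/d$.
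\item[(b)] Suppose that it can be solved in time $e^{o(n^{1-1/d})}$ for each fixed interaction. Then for every machine $\M$, the number $\acc_\M(T)$ can be computed in time $e^{o(T)}$ as $T$ ranges over the $(d-1)$st powers.
\item[(c)] It can be solved in time polynomial in $n$ for each fixed interaction if and only if $\#{\rm P}_1\subseteq{\rm FP}$. In that case polynomial time suffices for every stationary MRF with SSM.
\end{enumerate}
\end{theorem}

Thus replacing $O$ by $o$ in Theorem~\ref{main} would beat exhaustive search for every machine. To prove the theorem we first fit $L^{d-1}$ steps of a machine into a cube of side $L$.

Let $L\ge2$. The {\bf type} of a site of $[1,L]^d$ records whether each coordinate is first, middle or last. A {\bf cube rule} consists of a finite set of symbols, a set of allowed symbols for each type, and a set of allowed adjacent pairs for each direction. A {\bf solution} is a labeling of the sites of $[1,L]^d$ that obeys the rule.

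Without changing the number of solutions, we can make each symbol record its type, the parities of its coordinates, and copies of the data at its neighbors. We can also make it record the sign of $x_i-x_j$. To do so, require the sign to be $0$ where both coordinates are first. Allow only the pairs $(-,-),(-,0),(0,+),(+,+)$ in direction $i$, only their reversals in direction $j$, and only equal pairs in other directions. Induction along the diagonal shows that this forces the correct sign in any box. By reflection we can mark the antidiagonal too.

\begin{lemma}\label{cube}
For every machine $\M$ and every $1\le k\le d-1$, there is a cube rule with exactly $\acc_\M(L^k)$ solutions of side $L$ for all $L\ge2$. For a fixed tape alphabet and number of tapes, it can be constructed in time polynomial in the number of transitions.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the tape alphabet. A {\bf trace} is a sequence of entries in $\Gamma^3\times\Gamma^3\times\{-1,0,1\}$. An entry says what is read in the three cells centered at the head, what is then written there, and how the head then moves. A trace is {\bf valid} if all its readings are correct when it is executed on one initially blank tape.

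Define the {\bf snake order} on $[1,L]^k$ recursively: visit the lines in direction $1$ in the snake order of $[1,L]^{k-1}$, alternately forwards and backwards. Consecutive points are adjacent. The direction of travel along a line, the step to the next point, and whether a point is the first or the last are determined by its type and parities.

We claim that for each $k\ge0$ there is a cube rule in dimension $k+1$ whose solutions correspond bijectively to valid traces of length $L^k$. In a solution, the $t$th entry is written all along the column above the $t$th point of the snake. For $k=0$ we only require the single entry to read blanks.

Let $k\ge1$. Divide the trace into blocks of $L$ entries, one for each line in direction $1$. Divide the tape into pages of $L$ cells, the head starting at offset $1$ of its page. During a block, all reading, writing and movement takes place in the page where the head begins and its two neighbors. A {\bf certificate} lists, for each block, the contents of these three pages before and after it, the offset of the head in its page before and after it, and the change of page, which lies in $\{-1,0,1\}$. Consider these conditions.
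\begin{enumerate}
\item[(i)] Each block, run from its listed initial data, reads correctly and produces its listed final data.
\item[(ii)] The initial offset of each block is the final offset of the preceding block, or $1$ for the first block.
\item[(iii)] For each $j\in[1,L]$, the $j$th cells of the listed pages, together with the changes of page, form a valid trace of length $L^{k-1}$.
\end{enumerate}
A valid trace has a certificate satisfying (i)--(iii), namely the true one. Conversely, induction over the blocks shows that any certificate satisfying (i)--(iii) is the true one, and that the trace is then valid.

Each block has its own $L\times L$ plane, in directions $1$ and $k+1$. Along the column $x_1=j$ of this plane, write the $j$th cells of the listed pages, the change of page, and marks showing whether $j$ is the initial or the final offset. Then (ii) is a condition on adjacent sites, and (iii) is enforced by the rule for $k-1$ in each slice $x_1=j$.

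We enforce (i) by a computation tableau in the plane of the block. Row $t$ holds the three pages, as parallel tracks with the head marked, before and after step $t$. Consecutive rows must match, and the first and last rows must match the certificate. Row $t$ also holds data that are constant along the row: the $t$th entry of the block, the page that contains the head, and whether the head is in the first, a middle, or the last cell of that page. The entry is checked against the column in which the row meets the diagonal, or the antidiagonal if the line is traversed backwards. The other data are checked at the head. Given these data, correctness of the step is a local condition, even when the step crosses between pages. The tableau is uniquely determined, so the claim follows.

Now write a sequence of $L^k$ transitions of $\M$ along the snake, constant on columns. Require it to begin in the initial state, to have matching consecutive states, and to end in the accepting state. For each tape, use the claim to superimpose a valid trace that agrees with the transitions in its middle cell and its move, and that leaves the two outer cells unchanged. The solutions correspond bijectively to the computations counted by $\acc_\M(L^k)$. Finally, require the symbols to be constant in the remaining $d-k-1$ directions.
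\end{proof}

\begin{proposition}\label{encode}
Let $\M$ be a machine with $b\ge2$ transitions, and let $1\le k\le d-1$. There are two interactions in $\W$, with Gibbs measures $\mu$ and $\mu'$, such that for each $L\ge2$ the number $\acc_\M(L^k)$ can be computed from $O(L^d\log b)$ bits of $h(\mu')-h(\mu)$ in time polynomial in $L$ and $b$. The interactions can be constructed in time polynomial in $b$. All constants depend only on $d$, the tape alphabet and the number of tapes.
\end{proposition}

\begin{proof}
Take the rule of Lemma~\ref{cube}, and let $a_L\le b^{L^{d-1}}$ be its number of solutions. Let the symbols record their type and the sign of $x_1-x_i$ for each $i\ge2$. Require that sign to be $0$ also where both coordinates are last. Require of an allowed pair in direction $i$ that the two types agree in the other coordinates and that, in coordinate $i$, the former is not last and the latter is not first.

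{\em Tiles.} Let $\C$ be the set of allowed pairs, padded with unused elements so that $q=|\C|$ is polynomial in $b$ and $\kappa=\lambda/q^2\le b^{-2^d}/5$. A {\bf tile} is a $2d$-tuple of labels from $\C\cup\{\text{blank}\}$ obtained from a symbol $\varsigma$, allowed for its recorded type, as follows. Side $+i$ is blank if $\varsigma$ is last in coordinate $i$, and otherwise is a pair $(\varsigma,\varsigma')$ allowed in direction $i$. Side $-i$ is blank if $\varsigma$ is first in coordinate $i$, and otherwise is an allowed pair $(\varsigma',\varsigma)$. A {\bf seed} is a tile that is first in every coordinate. A {\bf finite tiling} is a labeling of the edges of $\Z^d$, with finitely many nonblank labels, in which every site sees either a tile or only blanks.

Every nonempty finite tiling contains a seed: take a tile with least coordinate sum. Suppose that there is a seed at the origin. Along each positive axis the tiles continue up to one that is last in that coordinate. Types agree across edges in the transverse coordinates. So, by induction on the coordinate sum, the box spanned by these segments is filled with tiles of the correct types, and the edges leaving it are blank. The signs force the box to be a cube. Erasing it leaves a finite tiling. Hence the finite tilings whose only seed is at the origin correspond bijectively to the solutions of all sides $L\ge2$.

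{\em The first interaction.} Let $\A=(\{\pm1\}\times\C)^{2d}$, with components $a_{\pm i}$. For $c\in\C$, let $\chi_c(\varepsilon,c')$ be $\varepsilon$ if $c'=c$ and $0$ otherwise. Let $\chi_{\rm blank}=1$. These functions are orthogonal for the uniform measure, and $\chi_c^2$ has mean $1/q$ for $c\in\C$. For a tile $t$ put $\chi_t(a)=\prod_j\chi_{t_j}(a_j)$, the product being over the $2d$ sides. Define
\begin{gather*}
\gamma(a)=1+\lambda\sum_{t\text{ not a seed}}\chi_t(a),\qquad
\zeta(a)=\frac1{\gamma(a)}\sum_{t\text{ a seed}}\chi_t(a),\\
\beta_i(a,a')=1+\lambda\sum_{c\in\C}\chi_c(a_{+i})\chi_c(a'_{-i}).
\end{gather*}
For each $a$, at most $4^d$ tiles have $\chi_t(a)\ne0$. So $\gamma>0$, and $\gamma$ and $\zeta$ take values in a finite set of rationals that depends only on $d$. Also $\beta_i\in\{1,1\pm\lambda\}$. Let $\mu$ be the Gibbs measure.

Average $I(x)$ uniformly over $x\in\A^{B_N}$, expanding every factor. By orthogonality, the terms that survive are the finite tilings inside $B_N$ without seeds. Each tile contributes $\lambda$ and each nonblank edge contributes $\kappa$. Only the empty tiling qualifies, so the average is $1$. In the same way, the average of $\zeta(x_0)I(x)$ is a sum over the tilings inside $B_N$ whose only seed is at the origin. The probability measures proportional to $I$ converge to $\mu$, by uniqueness. Therefore
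\begin{equation}\label{digits}
\int\zeta(x_0)\,d\mu=\sum_{L\ge2}a_Lw_L,\qquad w_L=\lambda^{L^d-1}\kappa^{dL^{d-1}(L-1)}.
\end{equation}

{\em The second interaction.} Choose positive integers $D_1,D_2$, depending only on $d$, such that $j(a)=D_1\zeta(a)+D_2$ is always a nonnegative integer. Replace each symbol $a$ by $2^{j(a)}$ copies, each with site weight $2^{-j(a)}\gamma(a)$ and with the same edge weights as $a$. The Gibbs measure $\mu'$ is obtained from $\mu$ by choosing a copy uniformly and independently at each site. Hence
$$
h(\mu')-h(\mu)=\Big(D_1\int\zeta(x_0)\,d\mu+D_2\Big)\log2 .
$$

{\em Decoding.} For $i>L$ we have $w_i\le w_L\kappa^{(i-1)^{d-1}}$ and $a_i\le b^{2^d(i-1)^{d-1}}$. So $\sum_{i>L}a_iw_i\le w_L\sum_{i\ge1}5^{-i}=w_L/4$ for every $L$. Given (\ref{digits}) to within $w_L/8$, we can therefore find $a_2,\dots,a_L$ in turn by subtracting the known terms, dividing by the next weight, and rounding. Finally, $\log(1/w_L)=O(L^d\log b)$.
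\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
(a) For the upper bound take $\Omega=\A$, $\pi\propto\gamma$ and $\varphi(\omega)=\sum_i\log\beta_i(\omega_0,\omega_{e_i})$. Then $\|\varphi\|\le\eta$, the norm $\|f\|$ is bounded over $\W$, and
$$
P((1+s)f)=\log\sum_a\gamma(a)+\Pi(\varphi+sf).
$$
By the variational principle, the derivative at $s=0$ is $\int f\,d\mu$. So Proposition~\ref{small} gives $h(\mu)=P(f)-\int f\,d\mu$ in the stated time.

For the lower bound, recall that a fixed machine accepts the satisfiable formulas in quasilinear time~\cite{Sch}. Given a 3-SAT formula with $m$ clauses, let $\M$ write the formula and then run that machine. It has $O(m\log m)$ transitions and needs at most $T=m(\log m)^{O(1)}$ steps. Apply Proposition~\ref{encode} with $k=d-1$ and $L=\lceil T^{1/(d-1)}\rceil$. Both alphabets have size $m^{O(1)}$, and $n=m^{d/(d-1)}(\log m)^{O(1)}$ bits of the two entropies decide satisfiability. If $\theta<1-1/d$, then $|\A|^{O(n^\theta)}=e^{o(m)}$, contrary to ETH.

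(b) Apply Proposition~\ref{encode} with $k=d-1$ and $T=L^{d-1}$. The two interactions are fixed and $n=O(L^d)$, so $n^{1-1/d}=O(T)$.

(c) Suppose that each of the entropies can be computed in polynomial time. By Proposition~\ref{encode} with $k=1$, every $\acc_\M(T)$ can be computed in time polynomial in $T$. Let $G\in\#{\rm P}_1$ be counted by $\M_0$. Let $\M$ work in stages $j=1,2,\dots$. In stage $j$ it either runs $\M_0$ on $1^j$ and halts, or waits deterministically for a polynomial time longer than any such run and then begins stage $j+1$. The time $T_j$ at which stage $j$ begins is polynomially bounded and can be found by simulation. Since $G(j)=\acc_\M(T_{j+1})-\acc_\M(T_j)$, we have $G\in{\rm FP}$.

Conversely, suppose that $\#{\rm P}_1\subseteq{\rm FP}$. The only step in the proof of Theorem~\ref{main} that takes more than polynomial time is the computation of $\Xi_N(z)$, where $\Omega$ is fixed and $\pi$ is uniform. Regard $|\Omega|^{(N+2)^d}\Xi_N(z)$ as a polynomial of degree $N^d$ in the fixed set of variables $z\,g(w)$, $w\in\Omega^{B_1}$. It has polynomially many coefficients. Each coefficient counts the pairs $S\subseteq Q_N$, $\omega\in\Omega^{Q_N+B_1}$ in which every window $w$ occurs at a prescribed number of sites of $S$. This is a $\#{\rm P}$ function of a fixed number of unary arguments, and these can be coded as one. So the coefficients can be computed in polynomial time.
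\end{proof}

We do not know whether the bound of Theorem~\ref{main} holds under weak spatial mixing alone when $d\ge3$.

\begin{thebibliography}{99}
\bibitem{AI} D. Aharonov and S. Irani, \emph{Hamiltonian complexity in the thermodynamic limit}, Proc. STOC 2022.
\bibitem{AJ} K. Anand and M. Jerrum, \emph{Perfect sampling in infinite spin systems via strong spatial mixing}, SIAM J. Comput. 51 (2022).
\bibitem{Bar} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.
\bibitem{vdBM} J. van den Berg and C. Maes, \emph{Disagreement percolation in the study of Markov fields}, Ann. Probab. 22 (1994).
\bibitem{Book} R. V. Book, \emph{Tally languages and complexity classes}, Inform. and Control 26 (1974).
\bibitem{BK} F. Brand\~ao and M. Kastoryano, \emph{Finite correlation length implies efficient preparation of quantum thermal states}, Comm. Math. Phys. 365 (2019).
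\bibitem{Bri} R. Brice\~no, \emph{The topological strong spatial mixing property and new conditions for pressure approximation}, arXiv:1411.2289.
\bibitem{Chan} Y. Chan, \emph{Series expansions from the corner transfer matrix renormalization group method: the hard squares model}, J. Phys. A 45 (2012).
\bibitem{FGWWY} W. Feng, H. Guo, C. Wang, J. Wang and Y. Yin, \emph{Towards derandomising Markov chain Monte Carlo}, arXiv:2211.03487.
\bibitem{GK} D. Gamarnik and D. Katz, \emph{Sequential cavity method for computing free energy and surface pressure}, J. Stat. Phys. 137 (2009).
\bibitem{HPR} T. Helmuth, W. Perkins and G. Regts, \emph{Algorithmic Pirogov--Sinai theory}, arXiv:1806.11548.
\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. 63 (2001).
\bibitem{KP} R. Koteck\'y and D. Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. 103 (1986).
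\bibitem{MP} B. Marcus and R. Pavlov, \emph{Computing bounds for entropy of stationary $\Z^d$ Markov random fields}, SIAM J. Discrete Math. 27 (2013).
\bibitem{MP2} B. Marcus and R. Pavlov, \emph{An integral representation for topological pressure in terms of conditional probabilities}, arXiv:1309.1873.
\bibitem{MOS} F. Martinelli, E. Olivieri and R. H. Schonmann, \emph{For 2-D lattice spin systems weak mixing implies strong mixing}, Comm. Math. Phys. 165 (1994).
\bibitem{dNE} T. de Neef and I. G. Enting, \emph{Series expansions from the finite lattice method}, J. Phys. A 10 (1977).
\bibitem{OP} E. Olivieri and P. Picco, \emph{Cluster expansion for $d$-dimensional lattice systems and finite-volume factorization properties}, J. Stat. Phys. 59 (1990).
\bibitem{PR} V. Patel and G. Regts, \emph{Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials}, SIAM J. Comput. 46 (2017).
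\bibitem{Pav} R. Pavlov, \emph{Approximating the hard square entropy constant with probabilistic methods}, Ann. Probab. 40 (2012).
\bibitem{Ruelle} D. Ruelle, \emph{Thermodynamic Formalism}, 2nd ed., Cambridge University Press, 2004.
\bibitem{Sch} C. P. Schnorr, \emph{Satisfiability is quasilinear complete in NQL}, J. ACM 25 (1978).
\bibitem{Val} L. G. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. 8 (1979).
\bibitem{WC} J. D. Watson and T. S. Cubitt, \emph{Computational complexity of the ground state energy density problem}, arXiv:2107.05060.
\bibitem{Weitz} D. Weitz, \emph{Counting independent sets up to the tree threshold}, Proc. STOC 2006.
\bibitem{Zb} S. Zbarsky, \emph{Asymptotically faster algorithm for counting self-avoiding walks and self-avoiding polygons}, arXiv:1903.04054.
\end{thebibliography}

\end{document}
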